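\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\ch}{ch}
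\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\thom}{th}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\begin{document}
\title[Frobenius and the divisibility of Chern classes]{The Frobenius morphism and the divisibility of Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field of characteristic $p$, the Frobenius morphism forces divisibilities of Chern classes in the Chow ring. We determine all rational polynomials in the Chern classes which are $p$-integral on every smooth variety of dimension $n$, and all universal relations between these classes modulo $p$. In particular, the Wu relations hold for algebraic cycles, and we find the optimal power of $p$ in the denominators of the Riemann--Roch theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth variety of dimension $n$ over a perfect field $k$ of characteristic $p>0$. The $r$-th iterate of the relative Frobenius $\Fr:X\to X'$ is a fiber bundle with structure group
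\[G(n,r)=\underline{\mathrm{Aut}}\bigl(k[x_1,\ldots,x_n]/(x_1^{p^r},\ldots,x_n^{p^r})\bigr).\]
So the representations of this group give natural vector bundles. Following a suggestion of Deligne to Rost, Severitt \cite{Sev14} computed their Grothendieck ring for odd $p$. The Chern classes of these bundles are polynomials in those of $X$ with $p$ in the denominators. For example, if $p=2$ and $n=3$, then
\[c_2(\Fr_*\cO_X)=\tfrac12(3c_1^2+c_2)\in\CH^2(X')_\Q.\]
Hence $c_1^2+c_2$ is twice an algebraic cycle, at least modulo torsion. Rost \cite{Ros08} began the study of such divisibilities. In this paper we find all of them.

Call a product of projective spaces and Milnor hypersurfaces a \emph{test variety}. We prove in Theorem \ref{chern} that a homogeneous polynomial $P\in\Q[c_1,\ldots,c_n]$ satisfies
\[P(T_X)\in\im\bigl(\CH^*(X)_{(p)}\to\CH^*(X)_\Q\bigr)\]
for all $X$ if and only if it does so for the test varieties of dimension $n$. The same criterion decides whether a polynomial over $\F_p$ vanishes in $\CH^*(X)/p$ for all $X$. Thus every such divisibility or relation which holds in the cohomology of all complex projective $n$-folds holds for algebraic cycles over $k$. This includes the relations of Wu, Massey and Brown--Peterson \cite{Mas60}, \cite{BP64}. It also follows that the $i$-dimensional part of the Todd class has $p$-denominator at most $(n/i)^i$, although the Todd polynomial itself has $p$-denominator $p^{\lfloor (n-i)/(p-1)\rfloor}$. These statements are false over imperfect fields and over fields of other characteristics in general.

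The case of zero-cycles is essentially due to Rost. He showed that the $p$-part of the index of a projective $k$-variety divides $\chi(\cO_X)$ \cite[Corollary 1]{Ros08}; for the passage from Euler characteristics to all Chern numbers compare \cite{ELW15}. The point there is that $\Fr_*$ is bijective on $\CH_0$. On $\CH_i$ it is multiplication by $p^i$, so a new construction is needed for $i>0$. Haution \cite{Hau12} proved in small codimension that the Riemann--Roch map of a singular variety has at most the denominators of the Todd polynomial. Primozic \cite{Pri20} and Annala--Elmanto \cite{AE25} constructed Steenrod operations at the characteristic. Their instability relations involve the codimension of a cycle. The ones proved here involve its dimension.

Our tool is the factorization $X\to RX\to X'$ of the Frobenius through a Weil restriction along a purely inseparable algebra. We compute the direct image along the second map in algebraic bordism. This uses the Hopkins--Morel isomorphism at the characteristic, proved by Bachmann and Hopkins \cite{BH26}, and results of Strickland \cite{Str97} and Rezk \cite{Rez12} on subgroups of formal groups. Several ideas are borrowed. Norms along $\mu_p$ as a source of power operations are suggested in \cite{AE25}. The quotient theory of Section \ref{sec:steenrod} is modelled on Vishik's isotropic theories \cite{Vis22}. The fixed point computation of Section \ref{sec:isog} follows Quillen \cite{Qui71}, and the link between power operations and isogenies is Ando's \cite{And95}.

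Everything is deduced from a statement about arbitrary quasi-projective $k$-schemes $Z$. Let $\LL$ be the $p$-local Lazard ring, and let $\M_i\subset\LL_\Q$ be the $\LL$-module generated by the products of $i$ coefficients of the universal logarithm. Theorem \ref{main} says that the Chern character of each algebraic bordism class $z$ of $Z$ satisfies
\[\ch_i(z)\in\M_i\otimes\CH_i(Z),\]
both modulo torsion and modulo $p$. We do not know whether this holds without either reduction. So the universal relations in $\CH^*(X)/p^m$ for $m\geq2$ are determined here only up to torsion classes.

\section{Basic Properties}
Throughout, $k$ is perfect of characteristic $p$ and schemes are quasi-projective over $k$. Chow groups, bordism groups and the Lazard ring $\LL$ are localized at $p$ and graded by dimension. We write $\Fr:Z\to Z'$ for the relative Frobenius. The projection $Z'\to Z$ is an isomorphism of abstract schemes, and we use it to identify the homology groups of $Z$ and $Z'$. Then $\Fr_*$ is multiplication by $p^i$ on $\CH_i(Z)$.

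If $Z$ is closed in a smooth scheme $X$ of pure dimension $d+\nu$, put
\[\Omega_d(Z):=\MGL^{2\nu,\nu}(X/(X-Z))_{(p)}.\]
This does not depend on $X$. The $\LL$-modules $\Omega_*(Z)$ have projective push-forwards, smooth pull-backs and Chern classes. They satisfy homotopy invariance and the projective bundle formula, and they are part of long exact localization sequences \cite{Lev08}. The Hopkins--Morel isomorphism \cite[\S1.2]{BH26} states that
\[\MGL/(x_1,x_2,\ldots)\simeq H\Z\]
over any base, where the $x_a$ are polynomial generators of the Lazard ring, of degree $a$. We need the following consequences.

\begin{Lem}\label{basic}
Let $\dim Z\leq n$.
\begin{enumerate}
\item Restriction of $\Omega_*$ to an open subscheme is surjective. This holds already before localizing at $p$.
\item $\Z_{(p)}\otimes_\LL\Omega_*(Z)=\CH_*(Z)$.
\item The $\LL$-module $\Omega_*(Z)$ has homogeneous generators and relations in degrees $0,\ldots,n$.
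\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Omega^r_{d,t}$ be the cohomology of $X/(X-Z)$ in bidegree $(2\nu-t,\nu)$ with coefficients in $\MGL/(x_1,\ldots,x_r)$. These spectra are connective for the homotopy $t$-structure \cite{Hoy15}. Stratifying $Z$ by smooth schemes, we get $\Omega^r_{d,t}=0$ for $d+t<0$. There are exact sequences
\[\Omega^{r-1}_{d-r,t}\to\Omega^{r-1}_{d,t}\to\Omega^r_{d,t}\to\Omega^{r-1}_{d-r,t-1}.\]
So for large $r$, the group $\Omega^r_{d,t}$ is the higher Chow group $\CH_d(Z,t)$, which vanishes for $t<0$. Induction on $d$ and descending induction on $r$ give $\Omega^0_{d,t}=0$ for $t<0$. Applied to the closed complement, this proves (1).

The Koszul filtration now gives a first quadrant spectral sequence
\[\mathrm{Tor}^\LL_s(\Z_{(p)},\Omega^0_{*,t})\Longrightarrow\CH_*(Z,s+t).\]
This proves (2). It also shows that $\mathrm{Tor}_1^\LL(\Z_{(p)},\Omega_*(Z))$ is a quotient of $\CH_*(Z,1)$, hence zero in degrees $>n$. As $\Omega_d(Z)=0$ for $d<0$, the graded Nakayama lemma gives (3).
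\end{proof}

\begin{Def}
A \emph{presentation} of $z\in\Omega_d(Z)$ consists of an embedding $Z\subset X$ as above, a vector bundle $\gamma$ of rank $\nu$ on a smooth scheme, and a morphism
\[f:X/(X-Z)\to\Th(\gamma)\]
in the pointed motivic homotopy category such that $z=f^*\thom(\gamma)$, where $\thom(\gamma)$ is the Thom class.
\end{Def}
For $\cY=X/(X-Z)$, compactness and \cite[Theorem 5.2]{Voe98} give
\begin{equation}\label{colim}
\MGL^{2\nu,\nu}(\cY)=\varinjlim\,[\,\cY\wedge\A^r/(\A^r-0),\Th(\gamma)\,],
\end{equation}
where $r\to\infty$ and $\gamma$ runs through the tautological bundles of rank $\nu+r$ on Grassmannians. The suspension amounts to replacing $X$ by $X\times\A^r$. So the classes which have a presentation span $\Omega_*(Z)$ over $\Z_{(p)}$.

\begin{Not}
For a formal group law $F$ over a $\Z_{(p)}$-algebra $B$, put $\Omega^F(Z):=B\otimes_\LL\Omega_*(Z)$ and $z^F:=1\otimes z$. For $U\in B[[x]]$ and a bundle $E$, let $U(E)$ be the product of the values of $U$ on the Chern roots of $E$. If $U$ is invertible and $z$ is presented by $f$, put
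\[z^F\langle U\rangle:=U(T_X)^{-1}f^*\bigl(U(\gamma)\thom(\gamma)\bigr)\in\Omega^F(Z).\]
\end{Not}
Let $g:F\to G$ be a strict isomorphism with inverse $g^{-1}(x)=x+\sum\beta_ax^{a+1}$. The Landweber--Novikov operations $s_\alpha$ on $\Omega_*$, which come from the Hopf algebroid of $\MGL$ \cite{NSO09}, define a $B$-linear isomorphism
\[g_!:\Omega^F(Z)\to\Omega^G(Z),\qquad g_!(z^F)=\sum_\alpha\beta^\alpha(s_\alpha z)^G.\]
It is functorial in $g$. It commutes with projective push-forward and with pull-back along smooth morphisms with trivial relative tangent bundle. On cohomology with supports in $X$, it is the multiplicative operation $c_1\mapsto g^{-1}(c_1)$ divided by the class of $T_X$ attached to $g^{-1}(x)/x$. In particular,
\begin{equation}\label{RR}
g_!\bigl(z^F\langle U\rangle\bigr)=z^G\bigl\langle U(g^{-1}(x))\cdot g^{-1}(x)/x\bigr\rangle.
\end{equation}

We call $F$ \emph{$n$-additive} if $F(x,y)\equiv x+y$ modulo $(x,y)^{n+2}$. Equivalently, $\LL_a\to B$ is zero for $1\leq a\leq n$. If moreover $\dim Z\leq n$, Lemma \ref{basic} gives an identification
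\begin{equation}\label{ident}
\Omega^F(Z)=B\otimes\CH_*(Z)
\end{equation}
which sends $z^F$ to the cycle class of $z$ whenever $z$ has degree $\leq n$. If $F$ and $G$ are both $n$-additive, then under this identification $g_!$ depends only on $g$ modulo $x^{n+2}$, because $\Omega_*(Z)$ vanishes in negative degrees.

Finally, let $\log(x)=\sum_{a\geq0}m_ax^{a+1}$ with $m_0=1$ be the universal logarithm and $\exp$ its inverse. Then $\LL\subset\Z_{(p)}[\mm]\subset\Q[\mm]=\LL_\Q$, where $\mm=(m_1,m_2,\ldots)$. The \emph{Chern character} is $\ch:=\log_!$. Its components are maps
\[\ch_i:\Omega_d(Z)\to\Z_{(p)}[\mm]_{d-i}\otimes\CH_i(Z).\]
For smooth $X$ we have $\ch[X]=U(T_X)$ with $U=x/\exp(x)$. If $X$ is also projective, the degree of $\ch_0[X]$ is the class $[X]\in\LL$.

\section{Weil Restriction}\label{sec:weil}
Let $S$ be a smooth connected scheme and $\cA$ a locally free $\cO_S$-algebra of finite rank $q$ with $\cA^p\subset\cO_S$. We grade the bordism of $S$-schemes by dimension minus $\dim S$. For an $S$-scheme $T$, let $T_\cA$ be the relative spectrum of $\cO_T\otimes\cA$. The Weil restriction of a $k$-scheme $X$ is the $S$-scheme $RX$ with
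\[RX(T)=X(T_\cA),\]
see \cite[7.6]{BLR90}. A vector bundle $E$ on $X$ gives a vector bundle $RE$ on $RX$ with an action of $\cA$. If $X$ is smooth, then $RX$ is smooth over $S$ with relative tangent bundle $RT_X$.

For $u:T_\cA\to X$, the morphism $\Fr\circ u$ factors uniquely through $T$, since $\cA^p\subset\cO_S$. Together with the inclusion $\iota$ of the constant maps, this gives natural morphisms
\[X\times S\xrightarrow{\ \iota\ }RX\xrightarrow{\ N\ }X'\times S,\qquad N\circ\iota=\Fr\times\mathrm{id}.\]
Note that $N$ is the bundle associated with the $G(n,1)$-torsor of a smooth $n$-fold $X$ and the scheme of algebra maps $k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)\to\cA$.

\begin{Lem}\label{etale}
If $V\to X$ is \'etale, then $RV=RX\times_{X'}V'$. The functor $R$ and the transformation $\iota$ extend to the pointed motivic homotopy categories over $k$ and $S$, with $R(X/V)=RX/RV$ for $V$ open in a smooth $X$.
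\end{Lem}
\begin{proof}
We have $V=X\times_{X'}V'$. So the lifts of $u:T_\cA\to X$ to $V$ are the lifts of $\Fr\circ u$ to $V'$. As $T_\cA\to T$ is a universal homeomorphism, these are the lifts of $N(u)$ to $V'$. Hence $R$ preserves Nisnevich squares. It also preserves the empty scheme, and it takes $X\times\A^1\to X$ to a vector bundle projection. So the colimit preserving extension of $R$ to presheaves of spaces respects motivic equivalences. The transformation $\iota$ extends along with it.
\end{proof}

The morphism $N$ is not proper, so we have to compactify it.
\begin{Def}
A point of an $S$-scheme with residue field $\kappa$ is \emph{degenerate} if $\cA\otimes\kappa$ is not a field. A subset is degenerate if all its points are.
\end{Def}
Points lying over degenerate points are degenerate. Now let $X\subset\PP^m$ be locally closed. Let $\Gr$ be the projective $S$-scheme of those $\cA$-submodules of $\cA^{m+1}$ which are subbundles of rank $q$. It contains $R\PP^m$ as the open locus where the quotient is flat over $\cA$. This condition is automatic over a field, so $\Gr-R\PP^m$ is degenerate.

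By Lemma \ref{etale}, the graph of $N$ embeds $RX$ as a closed subscheme of $R\PP^m\times X'$. Let $\overline{RX}$ be its closure in $\Gr\times X'$. Then $RX$ is the preimage of $R\PP^m$ in $\overline{RX}$, its complement is degenerate, and $N$ extends to a projective morphism $\overline{RX}\to X'\times S$.

\begin{Def}\label{normclass}
Let $f:X/(X-Z)\to\Th(\gamma)$ present a class of degree $d$. Denote by $Z^\sharp\subset RX$ and $\overline Z\subset\overline{RX}$ the preimages of $Z'\times S$. The composite
\[RX/(RX-Z^\sharp)=R(X/(X-Z))\xrightarrow{Rf}R\gamma/R(\gamma-0)\to\Th(R\gamma)\]
presents a class $\Pi(f)\in\Omega_{qd}(Z^\sharp)$. By Lemma \ref{basic}(1), we can choose an extension $\overline\Pi\in\Omega_{qd}(\overline Z)$. We call
\[\xi:=N_*\overline\Pi\in\Omega_{qd}(Z'\times S)\]
a \emph{norm class} of $f$.
\end{Def}
In the next two sections we compute norm classes for two choices of $\cA$.

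\section{Steenrod Operations}\label{sec:steenrod}
The series $g_0(x)=x+\sum_{s\geq1}t_sx^{p^s}$ is an automorphism of the additive law over $\F_p[t_1,t_2,\ldots]$. Write $(g_0)_!=\sum_\rho t^\rho\St_\rho$, where $\rho=(r_1,r_2,\ldots)$. This defines homological Steenrod operations
\[\St_\rho:\CH_d(Z)/p\to\CH_i(Z)/p,\qquad i=d-\sum r_s(p^s-1).\]
They correspond to the transposes of the Milnor basis elements in topology.

\begin{Thm}\label{instability}
For every $Z$, the operation $\St_\rho$ vanishes on $\CH_d(Z)/p$ if $\sum r_sp^s>d$, that is, if $\sum r_s>i$.
\end{Thm}

The proof needs some preparation. In this section $q=p^j$ and
\[S=\Spec k[a_1,\ldots,a_j],\qquad\cA=\cO_S[y_1,\ldots,y_j]/(y_1^p-a_1,\ldots,y_j^p-a_j).\]
A point is degenerate if and only if $a_1,\ldots,a_j$ are $p$-dependent in its residue field. We identify $\Omega_*(Z\times S)$ with $\Omega_*(Z)$.

\begin{Not}
For $0\leq s<j$, let $Q_s\subset\PP^{p^s}\times S$ be the divisor
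\[a_{s+1}u^p=\sum_{I\in\{0,\ldots,p-1\}^s}a^Iu_I^p.\]
For an $S$-scheme $Y$, let $\Ob(Y)$ be the quotient of $\Omega_*(Y)/p$ by the images of all $\Omega_*(Y\times_SQ_s)$. For $s\geq0$, let $w_s\in\LL_{p^s-1}$ be the push-forward of $c_1(\cO(p))=[p](c_1(\cO(1)))$ from $\PP^{p^s}$ to the point. Thus $w_0=p$. Put $J:=(w_0,\ldots,w_{j-1})\subset\LL$.
\end{Not}
The groups $\Ob$ inherit push-forwards, Chern classes, right exact localization sequences and the projective bundle formula.

\begin{Lem}\label{isotropic}
\begin{enumerate}
\item Removing a closed degenerate subset from $Y$ does not change $\Ob(Y)$.
\item $\Ob(Z\times S)=\Omega_*(Z)/J\Omega_*(Z)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $a_1,\ldots,a_r$ are $p$-dependent at all points of $Y$. We claim that
\[\bigoplus_{s<r}\Omega_*(Y\times_SQ_s)\to\Omega_*(Y)\]
is surjective. In the residue field $\kappa$ of a generic point, we have $a_{s+1}\in\kappa^p(a_1,\ldots,a_s)$ for some $s<r$. So $Y\times_SQ_s\to Y$ has a section over a nonempty open subset of $Y_{\mathrm{red}}$. The claim follows by localization and noetherian induction. For $r=j$ it gives (1).

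The open subset $u\neq0$ of $Q_s$ is an affine space over $k$. Hence $\Omega_*(Z\times Q_s)$ is generated by the products of $z\in\Omega_*(Z)$ with the class of the divisor $Q_s$, and by classes supported on $u=0$. The former push forward to $w_sz$. On $u=0$ the elements $a_1,\ldots,a_s$ are $p$-dependent. By the claim, the latter classes therefore push forward into the sum of the images of $\Omega_*(Z\times Q_{s'})$ for $s'<s$. Induction on $s$ gives (2).
\end{proof}

\begin{Lem}\label{chernvanish}
Let $Y$ be smooth over $S$ and $E$ a vector bundle of rank $q\nu$ on $Y$ with an action of $\cA$. Then $c_a(E)=0$ in $\Ob(Y)$ unless $q$ divides $a$.
\end{Lem}
\begin{proof}
On the bundle of lines $\PP(E)$, the action gives a map
\[\cO(-1)^{\oplus q}\cong\cO(-1)\otimes\cA\to E.\]
It is injective on the fiber at each nondegenerate point. So its cokernel is a bundle of rank $q(\nu-1)$ outside a closed degenerate subset. Put $x=c_1(\cO(-1))$. By Lemma \ref{isotropic}(1), the series
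\[\Bigl(\sum_a c_a(E)T^a\Bigr)(1+x^qT^q)^{-1}\]
has degree at most $q(\nu-1)$ over $\Ob(\PP(E))$. For $0<a<q$, its coefficient of $T^{q(\nu-1)+a}$ is
\[\sum_{l=0}^{\nu-1}(-1)^lc_{q(\nu-1-l)+a}(E)\,x^{ql}.\]
By the projective bundle formula, all Chern classes in this sum vanish.
\end{proof}

\begin{Prop}\label{invariance}
Let $g:F\to G$ be a strict isomorphism over an $\F_p$-algebra $B$. Assume that $g^{-1}(x)^q=x^q$ and that $x^q$ divides $[p]_G(x)$. Then $g_!(\xi^F)=\xi^G$ for every norm class $\xi$.
\end{Prop}
\begin{proof}
Tensor products over $\LL$ are formed by means of $G$. Put $U=g^{-1}(x)/x$, so that $U^q=1$. The endomorphism of $B[c_1,c_2,\ldots]$ which corresponds to $E\mapsto E^{\oplus q}$ sends $c_{qa}$ to $c_a^q$ and all other $c_a$ to zero. Its kernel is generated by the $c_a$ with $q\nmid a$. It sends the universal class $U(E)$ to $U(E)^q=1$. So $U(E)=1$ in $B\otimes_\LL\Ob(Y)$ for all $E$ as in Lemma \ref{chernvanish}. This applies to $RT_X$ and $R\gamma$.

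The pull-back along the composite in Definition \ref{normclass} descends to $\Ob$. Indeed, the push-forward from $Q_s$ is a map
\[\MGL^{2*,*}\bigl(\cY\wedge\PP^{p^s}_S/(\PP^{p^s}_S-Q_s)\bigr)\to\MGL^{2*,*}(\cY)\]
which is natural in the pointed motivic space $\cY$ over $S$. As $T_S$ is trivial, (\ref{RR}) now shows that $g_!(\Pi(f)^F)=\Pi(f)^G$ in $B\otimes_\LL\Ob(Z^\sharp)$. By Lemma \ref{isotropic}(1), the same holds for $\overline\Pi$ on $\overline Z$. We push forward along $N$. The assumption on $[p]_G$ implies that $J$ maps to zero in $B$. Hence $B\otimes_\LL\Ob(Z'\times S)=\Omega^G(Z)$ by Lemma \ref{isotropic}(2), and we are done.
\end{proof}

\begin{Lem}\label{leading}
Let $Z$ be integral of dimension $d$. There is a norm class $\xi\in\Omega_{qd}(Z)$ whose restriction to some dense smooth open $Z^\circ\subset Z$ is congruent to $w_j^d[Z^\circ]$ modulo $J$.
\end{Lem}
\begin{proof}
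Embed $Z$ in a smooth $X$. As $k$ is perfect, there are an open $X^\circ\subset X$ and an \'etale morphism $(v,v'):X^\circ\to\A^\nu\times\A^d$ such that $Z^\circ:=Z\cap X^\circ$ is nonempty and equal to $v^{-1}(0)$. Then $v$ is a presentation of $[Z^\circ]$. Extend $[Z^\circ]$ to $Z$ and choose a presentation $f$ of the extension. By (\ref{colim}), after suspending and enlarging the Grassmannian, we may assume that the restriction of $f$ to $X^\circ$ is $v$ followed by the inclusion of a fiber of $\gamma$. As $Rv$ is smooth, $\Pi(f)$ restricts over $Z^\circ$ to the fundamental class of $RZ^\circ$.

Each projective compactification of $N:RZ^\circ\to Z^{\circ\prime}\times S$ with degenerate boundary defines a push-forward on $\Ob$, by Lemma \ref{isotropic}(1). It does not depend on the compactification, because two of them are dominated by the closure of $RZ^\circ$ in their fiber product. Using the closure in $\overline Z$, we see that the restriction of $\xi$ is the push-forward of $[RZ^\circ]$.

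By Lemma \ref{etale}, this morphism $N$ is the pull-back along $v'$ of the $d$-th power of
\[N:R\A^1\to\A^1\times S,\qquad\sum u_Iy^I\mapsto\sum a^Iu_I^p.\]
The latter is compactified by the divisor $tu^p=\sum a^Iu_I^p$ in $\PP^q\times\A^1\times S$, where $t$ is the coordinate of $\A^1$. Its boundary $u=0$ is degenerate. So $RZ^\circ$ is compactified by the intersection of $d$ such divisors in $(\PP^q)^d\times Z^{\circ\prime}\times S$. The product of their classes extends $[RZ^\circ]$ and pushes forward to $w_j^d[Z^\circ]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{instability}]
The operations commute with push-forward. So it suffices to consider the class $[Z]$ for $Z$ integral of dimension $d$. Choose $j$ with $q>d+1$ and take $\xi$ from Lemma \ref{leading}.

Recall from \cite[Appendix A2]{Rav86} that $p$-typical laws $F$ over $\F_p$-algebras are classified by parameters $v_s$ of degree $p^s-1$, where $[p]_F(x)=\sum^F_{s\geq1}v_sx^{p^s}$. If $F$ is $p$-typical and $g^{-1}(x)=\sum^F_{s\geq0}\sigma_sx^{p^s}$ with $\sigma_0=1$, then the target of $g$ is $p$-typical as well.

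Let $B=\F_p[b,t_1,t_2,\ldots]/(t_1^q,t_2^q,\ldots)$. Let $F$ be the $p$-typical law with $v_j=b$ and all other $v_s$ zero. Define the $\sigma_s$ by $g_0^{-1}(x)=\sum\sigma_sx^{p^s}$, and let $g:F\to G$ be the resulting isomorphism. The law $F$ is additive modulo $(x,y)^q$. Hence $g\equiv g_0$ modulo $x^q$, and $G$ is additive modulo $(x,y)^q$ too. In particular, (\ref{ident}) applies to $F$ and $G$, and $g_!=\sum t^\rho\St_\rho$. The coefficients of $g^{-1}(x)-x$ lie in the ideal $(t_1,t_2,\ldots)$, so $g^{-1}(x)^q=x^q$. It follows that
\[[p]_G(x)=g(bx^q)\equiv bx^q+\sum_{s\geq1}t_sb^{p^s}x^{qp^s}\pmod{x^{q^2}}.\]
Thus Proposition \ref{invariance} applies. Moreover, the parameters $v_s$ of $G$ with $s<2j$ lie in the subring $B_0\subset B$ generated by $b$ and the $t_sb^{p^s}$. As $qd<q^2-1$, the law $G$ maps all elements of $\LL$ of degree at most $qd$ to $B_0$. Hence
\[\xi^G\in B_0\otimes\CH_*(Z).\]

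On the other hand, $\xi^F$ is a sum of terms in $b^a\CH_l(Z)$ with $(q-1)a+l=qd$ and $0\leq l\leq d$. As $q-1>d$, this forces $a=l=d$. Since $[p]_F(x)=bx^q$, the law $F$ maps $J$ to zero and $w_j$ to $b$. So Lemma \ref{leading} gives $\xi^F=b^d[Z]$. We conclude that
\[\sum_\rho b^dt^\rho\otimes\St_\rho[Z]\in B_0\otimes\CH_*(Z).\]
If $\St_\rho[Z]\neq0$, then all $r_s\leq d<q$. So the monomial $b^dt^\rho$ is nonzero and must lie in $B_0$. This means that $\sum r_sp^s\leq d$.
\end{proof}

For smooth $X$, the class $\St_{(r,0,\ldots)}[X]$ is the $r$-th \emph{Wu class} of $X$. For $p=2$, the total Wu class is $U(T_X)$ with $U=1+x+x^2+x^4+\cdots$.

\begin{Cor}\label{wu}
Let $X$ be smooth of dimension $n$. Its $r$-th Wu class vanishes in $\CH^{r(p-1)}(X)/p$ if $pr>n$. If $p=2$ and $\alpha(n)$ is the binary digit sum of $n$, then $c_a(-T_X)$ is divisible by $2$ in $\CH^a(X)$ for all $a>n-\alpha(n)$.
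\end{Cor}
\begin{proof}
The first claim is a special case of Theorem \ref{instability}. For the second, set all $t_s=1$. Then $g_0^{-1}(x)=x+x^2$ and $c(-T_X)=\sum_\rho\St_\rho[X]$. If $\St_\rho[X]\in\CH_i(X)/2$ is nonzero, then $n=(i-\sum r_s)+\sum r_s2^s$ is a sum of $i$ powers of $2$. Hence $i\geq\alpha(n)$.
\end{proof}

\section{Isogenies}\label{sec:isog}
To obtain higher powers of $p$, we show that isogenies of formal groups act on bordism modulo torsion. By a \emph{coefficient ring} we mean a local ring $D$ which is finite and free over $\Z_p$ and has residue field $\F_p$. Fix a scheme $Z$. For a law $F$ over $D$, let $\Lambda^F$ be the image of
\[\ch^F:=(\log_F)_!:\Omega^F(Z)\to D\otimes\CH_*(Z)_\Q.\]

\begin{Def}
A homomorphism $\psi:F\to G$ over $D$ is \emph{integral} if the operator which multiplies $D\otimes\CH_i(Z)_\Q$ by $\psi'(0)^i$ maps $\Lambda^F$ into $\Lambda^G$.
\end{Def}
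Strict isomorphisms are integral by the functoriality of $g_!$. The isomorphisms $x\mapsto\lambda x$ are integral because $\Omega_*(Z)$ is graded. Integral homomorphisms are stable under composition and base change. They also descend as follows.

\begin{Lem}\label{descent}
Let $D_0\to D\to D_1$ be maps of coefficient rings such that the second one has a $D_0$-linear retraction. Let $\psi:F\to G$ be a homomorphism over $D$ whose target is defined over $D_0$. If $\psi$ is integral over $D_1$, it is integral over $D$.
\end{Lem}
\begin{proof}
The module $\Lambda^G$ is spanned by elements of $D_0\otimes\CH_*(Z)_\Q$. So the retraction maps the module $\Lambda^G$ over $D_1$ into the one over $D$.
\end{proof}

Fix $h\geq2$ and let $\Phi_h$ be the Honda law over $\F_p$, the $p$-typical law with $[p](x)=x^{p^h}$. By an \emph{isogeny} we mean a homomorphism between two lifts of $\Phi_h$ whose reduction is $x^{p^r}$ for some $r$. Its degree is $p^r$.

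\begin{Thm}\label{isogeny}
Every isogeny over a coefficient ring is integral.
\end{Thm}

The geometric part of the proof is the following Proposition.

\begin{Prop}\label{dual}
Let $G$ be a law over a coefficient ring $D$, and let $\theta_1,\ldots,\theta_j$ be elements of the maximal ideal with $[p]_G(\theta_s)=0$. For $\chi\in(\Z/p)^j$, put $\theta_\chi=\sum^G_s[\chi_s]_G(\theta_s)$. Suppose that
\[\phi(x)=\prod_\chi(x+_G\theta_\chi)\]
is a homomorphism $G\to F$, and that $\psi:F\to G$ is a homomorphism with $\psi\circ\phi=[p]_G$. Then $\psi$ is integral.
\end{Prop}
\begin{proof}
Put $U(x)=\phi(x)/x$ and $e=U(0)$, so that $e\psi'(0)=p$. Let $z\in\Omega_d(Z)$ be presented by $f:X/(X-Z)\to\Th(\gamma)$, with $X\subset\PP^m$. We first show that
\begin{equation}\label{claim}
\Fr_*\bigl(z^G\langle U\rangle\bigr)\in\im\bigl(\Omega^G(Z)\to\Omega^G(Z)[1/p]\bigr).
\end{equation}

We apply Section \ref{sec:weil} to $S=((\A^M-0)/\mu_p)^j$ and the algebra $\cA=\bigoplus_\chi\cL_\chi$ of the natural $\mu_p^j$-torsor over $S$. Each factor of $S$ is the complement of the zero section in the bundle $\cO(-p)$ on $\PP^{M-1}$. Hence
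\[\Omega_*(Z\times S)=\Omega_*(Z)[\vartheta_1,\ldots,\vartheta_j]/(\vartheta_s^M,[p](\vartheta_s)),\]
and the $c_1(\cL_\chi)$ are the formal linear combinations of the $\vartheta_s$. Put
\[\tilde U(x)=\prod_{\chi\neq0}\bigl(x+_\LL c_1(\cL_\chi)\bigr),\qquad\tilde e=\tilde U(0),\]
where $+_\LL$ is the universal law.

The scheme $\Gr$ is the twist by our torsor of the analogous $k$-scheme $\Gr_0$ for the algebra $k[\mu_p^j]$. A graded submodule of rank $q$ of $k[\mu_p^j]^{m+1}$ is generated by a line in degree zero. So the fixed locus of $\mu_p^j$ on $\Gr_0$ is $\PP^m$. As $\mu_p^j$ is infinitesimal, each affine open subset of $\Gr_0$ is invariant. There the fixed locus is cut out by the eigenfunctions of nonzero character. Hence $\Gr_0-\PP^m$ is covered by finitely many open sets, say $l$, each carrying an invertible eigenfunction of nonzero character. So $\Gr-\PP^m\times S$ is covered by $l$ open sets on each of which some $\cL_\chi$ with $\chi\neq0$ is trivial. The number $l$ does not depend on $M$.

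The preimage of $\PP^m\times S$ in $\overline Z$ is the set $\iota(Z\times S)$. Applying the localization sequence $l$ times, we obtain
\[\tilde e^{\,l}\,\overline\Pi=\iota_*\eta\]
for some $\eta\in\Omega_*(Z\times S)$. We push this equation forward along $N$. We also restrict it to $RX$ and pull it back along $\iota$, in cohomology with supports. Since $\iota^*RE=\bigoplus_\chi E\otimes\cL_\chi$ for each bundle $E$, the results are
\[\tilde e^{\,l}\xi=\Fr_*\eta,\qquad\tilde e^{\,l}f^*\bigl(\tilde U(\gamma)\thom(\gamma)\bigr)=\tilde U(T_X)\eta.\]
Given $r$, choose $M$ with $\theta_s^M\in p^rD$ for all $s$, and specialize $\vartheta_s$ to $\theta_s$. We get $\xi_r,\eta_r\in\Omega^G(Z)$ with
\[e^l\xi_r\equiv\Fr_*\eta_r,\qquad e^lf^*\bigl(U(\gamma)\thom(\gamma)\bigr)\equiv U(T_X)\eta_r\pmod{p^r}.\]
Now $e$ divides $p$, and $U(T_X)-e^{\dim X}$ is nilpotent. So $U(T_X)$ divides a power $p^a$, with $a$ independent of $r$. Therefore $\Fr_*(z^G\langle U\rangle)-\xi_r$ lies in $p^{r-a-l}$ times the image of $\Omega^G(Z)$. Taking $r\geq a+l$ proves (\ref{claim}).

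It remains to compute the Chern character of this class. Write $z^+$ for the version of $z$ with the additive law over $D[1/p]$. We have $\phi(\exp_G(x))=\exp_F(ex)$. So (\ref{RR}) gives
\[\ch^G\bigl(z^G\langle U\rangle\bigr)=z^+\langle\exp_F(ex)/x\rangle,\qquad\ch^F(z^F)=z^+\langle\exp_F(x)/x\rangle.\]
The first series arises from the second by substituting $ex$ for $x$ and multiplying by $e$. The substitution multiplies the component in $\CH_i$ by $e^{d-i}$. The factor $e$ contributes $e^{\nu-\dim X}=e^{-d}$. As $\Fr_*=p^i$ on $\CH_i$, the Chern character of the class (\ref{claim}) is
\[\sum_i(p/e)^i\ch_i^F(z^F)=\sum_i\psi'(0)^i\ch^F_i(z^F).\]
So this element lies in $\Lambda^G$. The $\ch^F(z^F)$ span $\Lambda^F$, which finishes the proof.
\end{proof}

We now recall some facts on formal groups. Let $O$ be the Lubin--Tate ring of deformations of $\Phi_h$. It is regular local of dimension $h$.
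\begin{enumerate}
\item[(a)] The quotient of a deformation $F$ by a finite flat subgroup $H$ is again a deformation. The quotient map can be taken to be the norm of $x+_Fy$ with respect to the coordinate $y$ of $H$. The isogenies of degree $p^r$ are classified by a local ring $O_r$. It is finite and free over $O$ via the source \cite{Str97}.
\item[(b)] For $j\leq h$, the tuples $(G,\theta_1,\ldots,\theta_j)$ of a deformation and $p$-torsion points such that $\prod_\chi(x-\theta_\chi)$ divides $[p]_G(x)$ are classified by a regular local ring $L_j$, finite and free over $O$. The divisor of the $\theta_\chi$ is a subgroup of $G[p]$ \cite{Dri74}, \cite{Str97}. The ring $L_1$ classifies the generators of a subgroup of order $p$. It is free over $O_1$ by Oort--Tate theory, so $O_1$ is regular.
\item[(c)] The ring $O_1^{\otimes r}$ classifies chains of $r$ isogenies of degree $p$. Composition induces a map $O_r\to O_1^{\otimes r}$, which is a split injection of $O$-modules via the source. By \cite[Theorem B]{Rez09}, this is dual to the statement that the ring of power operations of Morava $E$-theory is generated in degree one. That statement is part of the Main Theorem of \cite{Rez12}.
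\end{enumerate}

\begin{Lem}\label{target}
The rings $O_r$ and $O_1^{\otimes r}$ are also finite and free over $O$ via the target, and $O_r\to O_1^{\otimes r}$ is split for this module structure too.
\end{Lem}
\begin{proof}
An isogeny $F\to G$ of degree $p^r$ with kernel $H$ is determined by $G$ and its subgroup $F[p^r]/H$. So $O_r$ with the target structure is a quotient of $O_{r(h-1)}$ with the source structure. Hence it is finite over $O$. By (a) and (c), the finite $O_r$-modules $O_r$, $O_1^{\otimes r}$ and $O_1^{\otimes r}/O_r$ have depth $h$ or vanish. By the Auslander--Buchsbaum formula, they are free via the target.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isogeny}]
First let $\psi:F\to G$ have degree $p$. There is a unique isogeny $\phi:G\to F$ with $\phi\psi=[p]_F$, and then $\psi\phi=[p]_G$. Its kernel is a subgroup $H\subset G[p]$ of order $p^{h-1}$. Conversely, $(G,H)$ determines $\psi:G/H\to G$. So $O_1$ classifies these pairs, and (b) gives a finite map $O_1\to L_{h-1}$. Both rings are regular local of dimension $h$, so $L_{h-1}$ is free over $O_1$. Over $D\otimes_{O_1}L_{h-1}$, the map $\phi$ has the form required in Proposition \ref{dual} after a change of coordinate on $F$. Hence $\psi$ is integral over this ring. By Lemma \ref{descent}, it is integral over $D$.

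Now let $\psi$ have degree $p^r$. The target $G$ gives a map $O\to D$. Using the target structures, put
\[D_1=D\otimes_OO_r,\qquad D_2=D\otimes_OO_1^{\otimes r}.\]
By Lemma \ref{target}, these are coefficient rings and $D_1\to D_2$ has a $D$-linear retraction. Over $D_2$, the universal isogeny with target $G$ is a composite of isogenies of degree $p$, hence integral. By Lemma \ref{descent}, it is integral over $D_1$. Finally, $\psi$ is isomorphic to its base change along a map $D_1\to D$.
\end{proof}

\section{The Divisibility of Chern Classes}
For $i\geq0$, let $\M_i\subset\Z_{(p)}[\mm]$ be the graded $\LL$-submodule generated by the products $m_{a_1}\cdots m_{a_i}$ with $a_1,\ldots,a_i\geq0$. Thus $\LL=\M_0\subset\M_1\subset\cdots$.

\begin{Thm}\label{main}
Let $Z$ be a quasi-projective scheme over a perfect field of characteristic $p$, and let $z\in\Omega_d(Z)$. Then $\ch_i(z)$ lies in the image of $\M_i\otimes\CH_i(Z)$ in each of the groups
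\begin{enumerate}
\item $\Q[\mm]\otimes\CH_i(Z)$,
\item $\F_p[\mm]\otimes\CH_i(Z)$.
\end{enumerate}
\end{Thm}

For (1) we need an isogeny which detects the lattices $\M_i$.

\begin{Lem}\label{test}
For each $n$ there are a height $h$, a coefficient ring $D$ and an isogeny $\psi:F\to G$ over $D$ with the following properties. The law $G$ is $n$-additive. For $i\leq d\leq n$, the map
\[(\M_i)_{d-i}\to D[1/p],\qquad a\mapsto\psi'(0)^ia(F)\]
takes values in $D$ and induces an injection $(\M_i)_{d-i}/p\to D/p$.
\end{Lem}
\begin{proof}
Let $b$ be a variable of degree one. Consider the graded rings
\[A=\LL[bm_0,bm_1,\ldots]=\bigoplus_ib^i\M_i,\qquad B=A/(p,A_{>n}).\]
The ring $B$ is finite and local, and the $(n+1)$-th power of its maximal ideal vanishes. It carries a law $F_0$ and a homomorphism $\ell(x)=b\log(x)$ from $F_0$ to the additive law. The series $\ell$ is a polynomial of degree at most $n$ with coefficients in the maximal ideal. We will change $F_0$ and $\ell$ in high degrees to get an isogeny.

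Choose $r$ with $p^r\geq n+2$. Then $x^{p^r}$ is also a homomorphism from $F_0$ to the additive law. Hence so is the monic polynomial
\[\ell_1(x)=\ell(x)+x^{p^r}.\]
Its kernel $H=\Spec B[y]/(\ell_1(y))$ is a finite flat subgroup of $F_0$, and $y^K=0$ on $H$ for $K=p^r(n+1)$. The element $x+_{F_0}y$ generates $B[[x]][y]/(\ell_1(y))$ over $B[[x]]$ and is a root of $\ell_1(T)-\ell_1(x)$. So its norm is $\ell_1(x)$.

Define a law $F_B$ by sending each polynomial generator $x_a$ of $\LL$ to $x_a(F_0)+x_a(\Phi_h)$. It lifts $\Phi_h$ and agrees with $F_0$ modulo $(x,y)^{p^h}$. If $p^h\geq2K$, the two laws agree on $H\times H$, so $H$ is a subgroup of $F_B$. Let $\psi_B:F_B\to G_B$ be the quotient map given by the norm. Then $\psi_B\equiv\ell_1$ modulo $x^{p^h-K}$, and therefore
\[G_B(\ell_1(x),\ell_1(y))\equiv\ell_1(F_0(x,y))=\ell_1(x)+\ell_1(y)\pmod{(x,y)^{p^h-K}}.\]
For large $h$, this ideal is contained in $(\ell_1(x),\ell_1(y))^{n+2}$. As $B[[x,y]]$ is free over $B[[\ell_1(x),\ell_1(y)]]$, the law $G_B$ is then $n$-additive.

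Choose a coefficient ring $D_0$ which surjects onto $B$. Since $\LL$ is a polynomial ring, $G_B$ lifts to an $n$-additive law $G$ over $D_0$. Put $D=D_0\otimes_OO_r$, using the target structure. This is a coefficient ring by Lemma \ref{target}. The isogeny $\psi_B$ defines a surjection $D\to B$. For a suitable coordinate on its source, the universal isogeny $\psi:F\to G$ over $D$ lifts $\psi_B$.

Consider the ring map $A\to D[1/p]$ given by $F$ and $b\mapsto\psi'(0)$. As $G$ is $n$-additive, $\psi\equiv\psi'(0)\log_F$ modulo $x^{n+2}$. So the generators of $A$ of degree at most $n$ are sent to coefficients of $F$ and $\psi$. These reduce in $B$ to the corresponding coefficients of $F_0$ and $\ell$. Hence, for $d\leq n$, the group $A_d$ maps to $D$, and the composite $A_d\to D\to B$ is the projection. The latter is injective on $A_d/p$. As $b^i(\M_i)_{d-i}$ is a direct summand of $A_d$, the Lemma follows.
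\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $i\leq d$. For (1), choose $n\geq\max(d,\dim Z)$ and take $\psi:F\to G$ from Lemma \ref{test}. Let $C$ be the image of $\CH_i(Z)$ in $\CH_i(Z)_\Q$, and put $M=(\M_i)_{d-i}$. Then $\ch_i(z)\in M\otimes C_\Q$.

The module $\Omega_*(Z)$ is generated in degrees at most $n$, and $G$ is $n$-additive. So the $i$-dimensional components of the elements of $\Lambda^G$ lie in $D\otimes C$. By Theorem \ref{isogeny}, the class of $\ch_i(z)$ is therefore killed by
\[M\otimes(C_\Q/C)\to D\otimes(C_\Q/C).\]
By Lemma \ref{test}, the map $M\otimes\Z_p\to D$ is a split injection. As $C_\Q/C$ is a $p$-primary torsion group, the displayed map is injective. Hence $\ch_i(z)\in M\otimes C$.

For (2), let $\overline\LL$ be the image of $\LL$ in $\F_p[\mm]$. The universal law has $[p](x)=0$ over $\overline\LL$. By a theorem of Lazard \cite{Laz55}, it then has a strict isomorphism $\lambda$ to the additive law over $\overline\LL$. The series $g=\log\circ\lambda^{-1}$ is an automorphism of the additive law over $\F_p[\mm]$. So $g(x)=x+\sum t_sx^{p^s}$, and each $t_s$ is an $\overline\LL$-linear combination of the $m_a$. We get
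\[\ch(z)=g_!\lambda_!(z)=\sum_\rho t^\rho\St_\rho(\lambda_!z),\qquad\lambda_!z\in\overline\LL\otimes\CH_*(Z).\]
By Theorem \ref{instability}, only those $\rho$ with $\sum r_s\leq i$ contribute to $\CH_i(Z)$. For these, $t^\rho$ lies in the image of $\M_i$.
\end{proof}

We now specialize to fundamental classes. Recall that a test variety is a product of projective spaces and Milnor hypersurfaces. Its Chow ring and its Chern classes agree with the cohomology ring and the Chern classes of the corresponding complex manifold.

\begin{Thm}\label{chern}
Let $k$ be a perfect field of characteristic $p$, and let $P$ be a homogeneous polynomial in $c_1,\ldots,c_n$.
\begin{enumerate}
\item Let $P$ have rational coefficients. Then $P(T_X)\in\CH^*(X)_\Q$ is the class of a cycle with coefficients in $\Z_{(p)}$ for all smooth quasi-projective $k$-varieties $X$ of dimension $n$ if and only if this holds for the test varieties of dimension $n$.
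\item Let $P$ have coefficients in $\F_p$. Then $P(T_X)=0$ in $\CH^*(X)/p$ for all such $X$ if and only if this holds for the test varieties of dimension $n$.
\end{enumerate}
\end{Thm}
\begin{proof}
We may assume that $P$ has degree $n-i$ with $0\leq i\leq n$. In the multiplicative class attached to $x/\exp(x)$, the coefficients of the monomials of degree $n-i$ in $\mm$ form a basis of the integral Chern polynomials of that degree. So there is a unique linear form $\lambda_P$ on $\Z_{(p)}[\mm]_{n-i}$, with values in $\Q$ or in $\F_p$, such that universally
\[P(T_X)=(\lambda_P\otimes1)(\ch_i[X]).\]
By Theorem \ref{main}, it suffices to show that the assumption on test varieties forces $\lambda_P(\M_i)\subset\Z_{(p)}$ in case (1), and $\lambda_P(\M_i)=0$ in case (2).

Let $x$ be the hyperplane class of $\PP^l$, where $l\geq1$. We have $x=\sum m_a\exp(x)^{a+1}$ and $\exp(x)\ch[\PP^l]=\ch[\PP^{l-1}]$. Therefore
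\[\mu_l:=\deg\bigl(x\cdot\ch_1[\PP^l]\bigr)=m_{l-1}+\sum_{a<l-1}m_a[\PP^{l-1-a}].\]
So the products $\mu_{l_1}\cdots\mu_{l_i}$ generate $\M_i$ over $\LL$. The classes of the test varieties $Y$ span $\LL$. Let $X=Y\times\PP^{l_1}\times\cdots\times\PP^{l_i}$ have dimension $n$, and let $x_1,\ldots,x_i$ be its hyperplane classes. Then
\[\lambda_P\bigl([Y]\mu_{l_1}\cdots\mu_{l_i}\bigr)=\deg\bigl(x_1\cdots x_i\,P(T_X)\bigr).\]
As $X$ is a test variety, the claim follows.
\end{proof}

The proof shows that the conditions of the Theorem are equivalent to $\lambda_P(\M_i)\subset\Z_{(p)}$ and $\lambda_P(\M_i)=0$, respectively. We evaluate this for the Todd class. For $0\leq i\leq n$, put
\[\delta(n,i):=\max\{e_1+\cdots+e_i\mid e_s\geq0,\ p^{e_1}+\cdots+p^{e_i}\leq n\}.\]
Thus $\delta(n,0)=0$, $\delta(n,1)=\lfloor\log_pn\rfloor$, and $p^{\delta(n,i)}\leq(n/i)^i$ for $i\geq1$. Let $\tau_i:G_0(Z)\to\CH_i(Z)_\Q$ be the components of the Riemann--Roch map \cite[Chapter 18]{Ful98}.

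\begin{Cor}\label{todd}
If $\dim Z\leq n$, then $p^{\delta(n,i)}\tau_i(\mathcal F)$ is the class of a cycle with coefficients in $\Z_{(p)}$ for each coherent sheaf $\mathcal F$ on $Z$. The exponent is optimal, already for the structure sheaves of smooth projective varieties.
\end{Cor}
\begin{proof}
The Todd genus $\Td:\Q[\mm]\to\Q$ sends $m_a$ to $1/(a+1)$, and it maps each $\LL_a$ onto $\Z_{(p)}$. Hence
\[\Td\bigl((\M_i)_{d-i}\bigr)=p^{-\delta(d,i)}\Z_{(p)}.\]
For the Todd polynomial $P$ we have $\lambda_P=\Td$. So the last formula in the previous proof gives the optimality.

The orientation of algebraic $K$-theory defines a map $\kappa:\Omega^F(Z)\to G_0(Z)_{(p)}$, where $F(x,y)=x+y-xy$. It commutes with push-forward and open restriction. Let $V\subset Z$ be integral of dimension $d$, and let $z_V\in\Omega_d(V)$ extend the class of its smooth locus. Then $\kappa(z_V)$ has generic rank one on $V$. So these classes span $G_0(Z)_{(p)}$.

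We have $\tau\circ\kappa=(\Td\otimes1)\circ\ch$. Indeed, the right hand side is rationally the isomorphism $(\log_F)_!$. So the two sides differ by an endomorphism of $\CH_*(Z)_\Q$. It sends $[V]$ to $[V]$ plus terms of lower dimension. It also commutes with $\Fr_*$, whose eigenspaces are the $\CH_i(Z)_\Q$. Hence it is the identity. Now apply Theorem \ref{main}(1) to the $z_V$.
\end{proof}

\begin{Rem}
The assumption on the field cannot be dropped. Let $X$ be the Severi--Brauer variety of a division algebra of degree $p$ over a global field of any characteristic. All zero-cycles on $X$ have degree divisible by $p$. The top Todd class has degree $1$, so it is not $p$-integral. The first Wu class is a zero-cycle of degree $p$, so it is nonzero in $\CH_0(X)/p$, although $p>\dim X$.
\end{Rem}

\end{document}
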